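# Killing the chain: a short proof of the Qin–Hobert limit on drift and minorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin and Hobert proved a lower bound on the best convergence rate that single-step drift and minorization conditions can certify for a given Markov chain. We give a short proof that uses only Jensen's inequality and Fatou's lemma. Kill the given chain with probability $\varepsilon$ at each visit to the small set $C$. The resulting chain satisfies the same conditions with the same parameters, and its convergence rate is at least $(1-\varepsilon)^{\Pi(C)}$. This also strengthens the theorem: the exponent $1/\lfloor 1/\Pi(C)\rfloor$ becomes $\Pi(C)$.

## 1. The theorem

### Definitions

We follow Qin and Hobert [QH] and use the numbering of their arXiv version. Let $P$ be a Markov kernel on a countably generated space $(\mathsf X,\mathcal B)$, and let

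$$t=(\lambda,K,\varepsilon,\beta)\in[0,1)\times[1,\infty)\times(0,1]\times(0,1].$$

Write $t\in T(P)$ if there are a set $C\in\mathcal B$, a measurable function $V:\mathsf X\to[1,\infty)$ and a probability measure $\nu$ such that

- **(A1)** $PV\le\lambda V$ off $C$, and $PV\le K$ on $C$;
- **(A2)** $P(x,\cdot)\ge\varepsilon\nu(\cdot)$ for all $x\in C$;
- **(A3)** $\nu(C)\ge\beta$.

Such a kernel has a unique stationary distribution $\Pi$ [B]. We use this classical fact only to give meaning to the definitions and to the statement of the theorem. The convergence rate of $P$ is

$$\rho_*(P)=\sup_{x\in\mathsf X}\ \limsup_{m\to\infty}\ d_{\rm TV}\big(P^m(x,\cdot),\Pi\big)^{1/m},$$

where $d_{\rm TV}(\mu,\mu')=\sup_A[\mu(A)-\mu'(A)]$. The kernel is *reversible* if it is self-adjoint on $L^2(\Pi)$. It is *non-negative definite* if $\int f\,Pf\,d\Pi\ge0$ for all $f\in L^2(\Pi)$.

Let $S(t)$ be the collection of reversible, non-negative definite kernels, on any state space, that satisfy (A1)–(A3) with parameter $t$. The best rate bound for these kernels that depends only on $t$ is

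$$R(t)=\sup_{Q\in S(t)}\rho_*(Q).$$

If $P$ is reversible and non-negative definite, its *chain-specific optimal bound* is $\rho^*_{\rm opt}(P)=\inf_{t\in T(P)}R(t)$. For other $P$, the definition is the same except that $S(t)$ is enlarged by dropping one or both requirements [QH, Appendix A]. In every case,

$$\rho^*_{\rm opt}(P)\ \ge\ \inf_{t\in T(P)}R(t).\tag{1}$$

Finally, let $\varepsilon_C$ be the supremum of those $\varepsilon$ for which (A2) holds on $C$ for some $\nu$. Put $\varepsilon_C=0$ if there are none.

### The known result and its proof

**Theorem (Qin and Hobert [QH, Theorem 9]).** *If $T(P)\ne\emptyset$ and $\Pi$ is the stationary distribution of $P$, then*

$$\rho^*_{\rm opt}(P)\ \ge\ \inf_{C\in\mathcal B:\ \Pi(C)>0}(1-\varepsilon_C)^{1/\lfloor1/\Pi(C)\rfloor}.\tag{2}$$

The only earlier proof I know is the original one. It has three parts.

1. It builds a slow finite chain whose length and drift function are tuned to $(\lambda,K,\varepsilon)$. This bounds $R(t)$ from below [QH, Theorem 5].
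2. It proves $\Pi(C)\ge\log\lambda^{-1}/(\log K+\log\lambda^{-1})$ [QH, Theorem 7 and Appendix B]. The argument uses an exponential supermartingale, a tail bound for the number of visits to $C$, a summation of those tails, and the strong law of large numbers for Markov chains. The geometric ergodicity theorems of [B] and [MT] are invoked to justify the strong law.
3. It compares the two estimates to eliminate $\lambda$ and $K$ [QH, Corollary 8].

### What is new

We use the given chain to produce its own slow competitor. The competitor inherits the drift function, so nothing has to be tuned, and no estimate relating $\Pi(C)$ to $(\lambda,K)$ is needed. The proof uses no martingale and no ergodic theorem, and it gives a stronger conclusion.

**Theorem 1.** *If $T(P)\neq\emptyset$ and $\Pi$ is the stationary distribution of $P$, then*

$$\rho^*_{\rm opt}(P)\ \ge\ \inf_{C\in\mathcal B:\ \Pi(C)>0}(1-\varepsilon_C)^{\Pi(C)}.\tag{3}$$

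Since $p\le1/\lfloor1/p\rfloor$ for $0<p\le1$, inequality (3) implies (2). The term for $C$ is strictly larger in (3) whenever $0<\varepsilon_C<1$ and $1/\Pi(C)$ is not an integer.

Section 2 is the whole proof. Section 3 is a supplement, showing that (3) still holds if $S(t)$ is cut down to finite chains.

## 2. The proof

**Proposition 2.** *Let $P$ satisfy (A1) with data $\lambda,K,V,C$, and let $\Pi$ be any stationary distribution of $P$. Fix $\varepsilon,\beta\in(0,1]$. Add an absorbing state $\partial$ to $\mathsf X$, and define*

$$Q(x,\cdot)=\begin{cases}P(x,\cdot),&x\in\mathsf X\setminus C,\\ (1-\varepsilon)P(x,\cdot)+\varepsilon\delta_\partial,&x\in C,\\ \delta_\partial,&x=\partial.\end{cases}$$

*Then:*

*(a) $\Pi(C)>0$.*

*(b) $Q$ satisfies (A1)–(A3) with parameter $(\lambda,K,\varepsilon,\beta)$. Its unique stationary distribution is $\delta_\partial$, and it is reversible and non-negative definite.*

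*(c) $\rho_*(Q)\ge(1-\varepsilon)^{\Pi(C)}$.*

**Proof.** (a) Suppose $\Pi(C)=0$. By stationarity, $\int\sum_{j\ge0}P^j(x,C)\,\Pi(dx)=0$, so some $x$ has $P^j(x,C)=0$ for all $j\ge0$. Iterating (A1) from this $x$ gives $1\le P^mV(x)\le\lambda^mV(x)\to0$, a contradiction.

(b) Put $V(\partial)=1$. Moving mass to a point where $V$ is minimal cannot increase the mean of $V$, so $QV\le PV$ on $\mathsf X$. Also $QV(\partial)=1\le K$. Hence (A1) holds for $Q$ with the set $C\cup\{\partial\}$. Conditions (A2) and (A3) hold for this set with $\nu=\delta_\partial$.

The measure $\delta_\partial$ is stationary for $Q$. If $\mu$ is also stationary, evaluating $\mu Q=\mu$ at $\{\partial\}$ gives $\mu(C)=0$. The restriction of $\mu$ to $\mathsf X$ is then $P$-invariant and gives no mass to $C$, so it vanishes by (a). Thus $\mu=\delta_\partial$.

The form $\int g\,Qf\,d\delta_\partial=g(\partial)f(\partial)$ is symmetric and non-negative definite, which gives the last two claims.

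(c) We may assume $\varepsilon<1$. Let $(X_j)$ be the original chain, with kernel $P$, and let $N_m=\sum_{j=0}^{m-1}1_C(X_j)$. By stationarity, $\int\mathbb E_xN_m\,\Pi(dx)=m\,\Pi(C)$. Fatou's lemma gives

$$\int\liminf_{m\to\infty}\frac{\mathbb E_xN_m}{m}\ \Pi(dx)\le\Pi(C).$$

So we can fix $x\in\mathsf X$ with

$$\liminf_{m\to\infty}\frac{\mathbb E_xN_m}{m}\le\Pi(C).\tag{4}$$

Until it is absorbed, the $Q$-chain moves like the $P$-chain, and it survives each visit to $C$ with probability $1-\varepsilon$. By Jensen's inequality,

$$d_{\rm TV}\big(Q^m(x,\cdot),\delta_\partial\big)=Q^m(x,\mathsf X)=\mathbb E_x\big[(1-\varepsilon)^{N_m}\big]\ \ge\ (1-\varepsilon)^{\mathbb E_xN_m}.$$

Take $m$-th roots and the upper limit in $m$, and apply (4). ∎

**Proof of Theorem 1.** Let $t=(\lambda,K,\varepsilon,\beta)\in T(P)$, with small set $C$. By Proposition 2, $\Pi(C)>0$ and $Q\in S(t)$. Since $\varepsilon\le\varepsilon_C$,

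$$R(t)\ \ge\ \rho_*(Q)\ \ge\ (1-\varepsilon)^{\Pi(C)}\ \ge\ (1-\varepsilon_C)^{\Pi(C)}.$$

The last expression is at least the right side of (3). Take the infimum over $t$ and use (1). ∎

## 3. Supplement: finite competitors suffice

To avoid working with a proper class, [QH, Remark 4] allows $S(t)$ to be restricted to a set, provided it keeps the kernels whose state spaces are finite sets of integers. Section 2 applies as written whenever $\mathsf X$ with one added point is an admissible state space. To cover every such restriction, we show that the competitor can be taken finite.

**Lemma 3.** *Let $P$ satisfy (A1) with data $\lambda,K,V,C$, and let $\Pi$ be stationary for $P$. There is a kernel $P_0$ on a finite set of integers that satisfies (A1) with the same $\lambda,K$ and a set $C_0$, and has a stationary distribution $\Pi_0$ with $\Pi_0(C_0)\le\Pi(C)$.*

**Proof.** If $\lambda=0$, then (A1) forces $C=\mathsf X$, and the one-state chain works. Assume $\lambda>0$.

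Define $\ell:(0,\infty)\to\mathbb R$ by $\ell(\lambda^{-j})=j$ for $j\in\mathbb Z$, with linear interpolation between these points. Its successive slopes are $\lambda^{j+1}/(1-\lambda)$, so it is increasing and concave. It also satisfies $\ell(\lambda v)=\ell(v)-1$.

Put $W=\ell\circ V\ge0$ and $a=1+\ell(K)$. Jensen's inequality and (A1) give

$$PW\le\ell(PV)\le W-1+a1_C.$$

Iterating gives $0\le W(x)-m+a\,\mathbb E_xN_m$ for all $x$ and $m$. Divide by $m$ and take $x$ as in (4). This yields

$$\Pi(C)\ge1/a.\tag{5}$$

Now write $\ell(K)=k+\theta$, with $k\ge0$ an integer and $0\le\theta<1$. By the definition of $\ell$,

$$K=(1-\theta)\lambda^{-k}+\theta\lambda^{-k-1}.$$

Define $P_0$ on $\{0,\dots,k+1\}$ as follows. From $j\ge1$ it moves to $j-1$. From $0$ it moves to $k$ with probability $1-\theta$ and to $k+1$ with probability $\theta$.

Then (A1) holds with equality for $V_0(j)=\lambda^{-j}$ and $C_0=\{0\}$. The probability vector $\Pi_0=(1,\dots,1,\theta)/a$ is stationary, so $\Pi_0(C_0)=1/a\le\Pi(C)$. ∎

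Proposition 2 assumes only (A1), so it applies to $P_0$, with any unused integer as $\partial$. It gives a finite kernel $Q_0\in S(t)$ with

$$\rho_*(Q_0)\ge(1-\varepsilon)^{\Pi_0(C_0)}\ge(1-\varepsilon)^{\Pi(C)}.$$

Using $Q_0$ in place of $Q$ proves Theorem 1, and hence (2), under every convention that [QH] allows.

There is also a by-product. By concavity of the logarithm, $\ell(K)\le\log K/\log\lambda^{-1}$, so (5) implies the bound on $\Pi(C)$ in [QH, Theorem 7]. The chain $P_0$ shows that (5) is the best lower bound on $\Pi(C)$ that follows from (A1) with given $\lambda$ and $K$.

## 4. Sources of the ideas

The framework is due to Qin and Hobert. So is the observation that a chain absorbed at one point is reversible and non-negative definite in the $L^2(\Pi)$ sense. Their slow chain is the kernel of Proposition 2 with a deterministic cycle in place of $P$. The new step is to kill $P$ itself.

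The Jensen estimate in Proposition 2(c) is a standard way to bound a survival probability. For matrices it corresponds to an inequality of Friedland and Karlin [FK]: if $M$ is an irreducible stochastic matrix with stationary vector $\pi$, and $D$ is diagonal with positive entries $d_i$, then the spectral radius of $DM$ is at least $\prod_i d_i^{\pi_i}$.

In Section 3, concave transforms of drift functions are a standard device (see, for example, [DFMS]), and $P_0$ is the usual countdown chain of renewal theory [MT]. None of the results mentioned in this section is used in the proofs.
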